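\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\aut}{\mathrm{aut}}
\begin{document}

\begin{center}{\Large First order sentences about random graphs:\\ a criterion for the zero-one law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

\L uczak and Spencer asked for which $p=p(n)$ the random graph $G(n,p)$ obeys the first order zero-one law. Their analysis left open the case $p=n^{-\alpha+o(1)}$ with a rational $\alpha\in(0,1)$. We give an explicit condition which is sufficient for every such $p$ and necessary for every computable one. The condition has infinitely many levels, and no finite number of them is enough. For example, if $p_*=\exp(-np_*^2)$ and $\beta>0$ is rational and not an integer, then the law holds for $p_*(1+\ln^{-\beta}n)$ exactly when $\lceil\beta\rceil$ is even. It follows that, for every $k$, the law may fail although it holds for all sentences with at most $k$ quantifier alternations.

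\section{Previous results on zero-one laws}

We study first order sentences in the language of graphs, with adjacency and equality. The binomial random graph $G(n,p)$ {\it obeys the zero-one law} if every such sentence is either a.a.s.\ (asymptotically almost surely) true or a.a.s.\ false. The a.a.s.\ true sentences form the {\it almost sure theory} of $p$. We call $p$ {\it computable} if some algorithm finds $p(n)$ with any prescribed accuracy.

For a constant $p$, the law was proved by Glebskii, Kogan, Liogon'kii and Talanov~\cite{GKLT} and by Fagin~\cite{Fagin}. The same argument works when $\min\{p,1-p\}=n^{-o(1)}$. In 1988, Shelah and Spencer~\cite{ShSp} showed that, for $\alpha\in(0,1)$, the law holds for $p=n^{-\alpha}$ exactly when $\alpha$ is irrational. In 1990, Spencer~\cite{SpInf} found one sentence which violates it at infinitely many $\alpha$. The number of quantifier alternations and the quantifier depth of such sentences were studied by Matushkin and Zhukovskii~\cite{MZ} and by Yarovikov and Zhukovskii~\cite{YZ}.

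These results on pure powers belong to a larger problem, posed by \L uczak and Spencer~\cite{LS} in 1991: describe all sequences $p(n)$ for which the law holds. They solved it for $p\leq n^{-1+o(1)}$. Thresholds for small subgraphs have exponents which are dense in $(0,1)$. So, up to complementation, it remains to consider
$$p=n^{-\alpha+o(1)},\qquad 0<\alpha<1.$$
For an irrational $\alpha$, the law holds for all such $p$. For a rational $\alpha$, \L uczak and Spencer showed that it holds when $p$ exceeds $n^{-\alpha}$ by a large enough logarithmic factor. They also showed, for $\alpha=1/7$, that it fails for every recursive such $p$ below $n^{-\alpha}$. Between these ranges lie the thresholds of extension statements~\cite{SpExt,SW}. Three questions arise.
\begin{enumerate}
\item For which $p=n^{-\alpha+o(1)}$ does the zero-one law hold?
\item Near $\ln n/n$, the answer depends only on $np$ up to $o(1)$. Is some fixed logarithmic precision enough near $n^{-\alpha}$?
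\item Is there a $k$ such that the law for sentences with at most $k$ alternations always implies the full law?
\end{enumerate}

In Section~\ref{criterion} we answer the first question (Theorem~\ref{main}): {\it for a computable $p=n^{-\alpha+o(1)}$, the law holds if and only if $p$ is regular}. Regularity is a condition on explicit functions of $n$ and $p$, defined in Section~\ref{regular}. In Section~\ref{levels} we deduce that the other two answers are negative (Theorems~\ref{parity} and~\ref{alternations}). Section~\ref{extensions} contains the probabilistic tools, and Section~\ref{logic} the logical ones.

Here is the idea. Near the threshold of an extension statement, the tuples which have no extension look like a new sparse random relation. This relation has its own extension statements, which may again be near their thresholds, and so on. Our main tool (Theorem~\ref{poisson}) says that, on a bounded set of vertices, all these relations are independent up to a polynomially small {\it relative} error.

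Safe and rigid extensions come from~\cite{ShSp}. Closed sets are used as in the work of Hrushovski~\cite{Hr} and of Baldwin and Shelah~\cite{BS}. The recurrence in the proof of Theorem~\ref{poisson} is the one behind the Chen--Stein method~\cite{Chen}. Coding computations on small definable sets and diagonalizing against a computable $p$ are ideas from~\cite{Tr,ShSp,LS}.

\section{Iterated extension statements}
\label{extensions}

From now on, $0<\alpha<1$ and $p=n^{-\alpha+o(1)}$. The results of this section remain valid when $n$ runs over any infinite set of integers.

\subsection{Some notations}

A {\it symbol} has an arity $r$ and a group of permutations of its $r$ places. An {\it atom} is a symbol placed on $r$ distinct vertices. Placements which differ by a permutation from the group give the same atom. There are two kinds of symbols.

A {\it basic} symbol $R$ has a probability $\pi_R=\pi_R(n)$. Each of its atoms is {\it present} with this probability, independently of all other basic atoms. The edge is a basic symbol with probability $p$. Other basic symbols appear only inside proofs.

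{\it Derived} symbols are defined recursively, and their atoms are called {\it sockets}. An {\it extension} $T=(X,Y,F)$ over the symbols already defined consists of
\begin{itemize}
\item disjoint finite sets $X$ (the {\it roots}) and $Y\neq\varnothing$ (the {\it new vertices});
\item a finite set $F$ of atoms in $X\cup Y$, such that each atom meets $Y$ and each root lies in some atom;
\item an integer {\it label} $k_\tau\geq0$ for every socket $\tau\in F$.
\end{itemize}
It is {\it plain} if all labels are zero. An isomorphism class of extensions may be declared a derived symbol. Its arity is $|X|$, and its group is induced by the automorphisms of $T$. Thus a socket $\sigma=(T;\bar x)$ is a placement of the roots of $T$.

A {\it copy at} $\sigma$ is the image of $T$ under an injection which extends this placement. We say that a copy {\it meets}, {\it avoids} or {\it lies in} a set if its set of new vertices does. We often name a copy by that set. Let $N_\sigma^U$ be the number of occurring copies at $\sigma$ which avoid $U$, and let $N_\sigma=N_\sigma^\varnothing$. Here, recursively, a copy $(X,Y,F)$ {\it occurs} if its basic atoms are present and
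$$N_\tau^{X\cup Y}=k_\tau\quad\text{for every socket }\tau\in F.$$
When the edge is the only basic symbol, occurrence is first order expressible.

The {\it intensity} of $T$ is
$$\lambda_T=\frac{n^{|Y|}}{\aut(T)}\prod_{e\in F\text{ basic}}\pi_e\prod_{\tau\in F\text{ socket}}e^{-\lambda_\tau}\frac{\lambda_\tau^{k_\tau}}{k_\tau!}.$$
Here $\aut(T)$ counts the automorphisms which fix every root, and an atom inherits $\pi$ or $\lambda$ from its symbol. For a derived symbol, put $\pi_T=e^{-\lambda_T}$.

The {\it weight} of a symbol $R$ is $w(R)=\lim\ln(1/\pi_R)/\ln n$, provided that this limit exists and is finite. We write $w(F)$ for the total weight of a set of atoms. For $Z\subseteq Y$, put
$$f_T(Z)=|Z|-w(\text{atoms of $F$ inside }X\cup Z).$$
The extension is {\it safe} if $f_T(Z)>0$ for all nonempty $Z$. It is {\it critical} if this holds for all nonempty $Z\neq Y$, and $f_T(Y)=0$. All our derived symbols will be critical. By induction, their intensities are $n^{o(1)}$, and $\lambda_T=n^{f_T(Y)+o(1)}$ for every extension $T$.

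\subsection{Regular sequences}
\label{regular}

Let $\Sigma_0$ consist of the edge. Suppose that a set $\Sigma_j$ of symbols with positive weights is defined. {\it Level $j$ is regular} if every plain critical extension $T$ over $\Sigma_j$ satisfies the following conditions.
\begin{itemize}
\item[(R1)] If $T$ has $r\geq1$ roots, then either
$$\frac{\lambda_T-r\ln n}{\ln\ln n}\to+\infty$$
(we then call $T$ {\it abundant}), or $\lambda_T/\ln n$ has a limit in $(0,r]$.
\item[(R2)] If $T$ has no roots, then $\lambda_T\ln^kn$ tends to $0$ or to $\infty$ for each integer $k\geq0$.
\end{itemize}
In this case, $\Sigma_{j+1}$ is obtained from $\Sigma_j$ by adding all those $T$ which have roots and are not abundant. Their weights are positive by (R1). The sequence $p$ is {\it regular} if all levels $j=0,1,2,\ldots$ are regular.

For plain extensions, $\lambda_T=n^{|Y|}\prod_{e\in F}\pi_e/\aut(T)$. So all functions in the definition are obtained from $n$ and $p$ by forming monomials and applying $x\mapsto e^{-x}$.

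For an irrational $\alpha$ there are no critical extensions, and $p$ is regular. As a second example, let $np^2=\frac12\ln n+\gamma\ln\ln n$. Then $\Sigma_1$ has one derived symbol, the common neighbor of two roots, with $\pi=n^{-1/2}\ln^{-\gamma}n$. A plain critical extension with $g$ edges and $h$ sockets has $g+h=2|Y|$ and intensity of order $(\ln n)^{g/2-\gamma h}$. Hence $p$ is regular for $\gamma<-1/2$ and is not regular for $\gamma>-1/2$.

\subsection{Poisson approximation}

The {\it skeleton} of a copy consists of its set of new vertices and its atoms of positive weight, with their labels. A set of sockets is {\it separated} if distinct copies at these sockets have distinct skeletons. This is automatic when the copies have no atoms of weight $0$.

A {\it system} is a finite list of symbols having weights, the basic ones first, in which every derived symbol is a critical extension over the preceding symbols, and
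\begin{itemize}
\item[(S1)] every root of a derived symbol lies in one of its atoms of positive weight;
\item[(S2)] the sockets contained in any one derived symbol form a separated set, and so do all sockets of positive weight.
\end{itemize}
Thus $n^{-o(1)}\leq\lambda_T=O(\ln n)$ for every derived symbol, and a skeleton determines the set of roots. Fix a system. Let $\delta\in(0,1]$ be a lower bound for its positive weights and for the positive values $f_T(Z)$ of its derived symbols.

A {\it defect over} $U$ is a nonempty set $D$ outside $U$, together with atoms in $U\cup D$ which all meet $D$ and have total weight at least $|D|+\delta$. By criticality,
\begin{equation}
\begin{gathered}
\text{if a copy has its roots in $U$, meets $U$ and does not lie in $U$,}\\
\text{then its part outside $U$ gives a defect over $U$.}
\end{gathered}
\label{overlap}
\end{equation}
To {\it switch} a basic atom is to change it from absent to present or back. A copy is {\it affected} if it occurs either before or after the switch, but not both.

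\begin{lemma}
Let a basic atom $e$ in $U$ be switched. Suppose that an affected copy has its roots in $U$ and does not lie in $U$. Then there is a defect over $U$ whose atoms belong to affected copies and whose size is bounded in terms of the system.
\label{chain}
\end{lemma}

{\it Proof.} If an affected copy $(X,Y,F)$ has $e\notin F$, then at one of its sockets there is an affected copy which avoids $X\cup Y$. Starting with the given copy, we thus get a bounded sequence of affected copies $(X_i,Y_i,F_i)$, the last of which contains $e$. Put $U_i=U\cup Y_1\cup\ldots\cup Y_i$. The last copy meets $U$, so there is a least $i$ with $Y_i\cap U_{i-1}\neq\varnothing$. The atoms of $F_1,\ldots,F_{i-1}$ are distinct and have total weight $|U_{i-1}\setminus U|$.

If $Y_i\not\subseteq U_{i-1}$, add to them the defect given by~(\ref{overlap}). Otherwise $i\geq2$, and $X_i$ contains a vertex $y\in Y_{i-1}$. By (S1), some atom of $F_i$ of positive weight contains $y$. It is not in $F_{i-1}$ because it meets $Y_i$. It is not in an earlier $F_j$ because it contains $y$. Adding this atom gives a defect.~$\Box$\\

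A {\it configuration} $C$ consists of a set $U$ of vertices, a set $E$ of basic atoms in $U$, and a set $I$ of sockets in $U$ with labels $k_\sigma\geq0$. Let $A(C)$ be the event that all atoms of $E$ are present and $N_\sigma^U=k_\sigma$ for all $\sigma\in I$. Define $A^{\leq}(C)$ in the same way with $N_\sigma^U\leq k_\sigma$. Let $\xi_\sigma$ be a Poisson variable with mean $\lambda_\sigma$, and put
$$\nu(C)=\prod_{e\in E}\pi_e\prod_{\sigma\in I}\Prob(\xi_\sigma=k_\sigma),\qquad
\mu(C)=\prod_{e\in E}\pi_e\prod_{\sigma\in I}\Prob(\xi_\sigma\leq k_\sigma).$$
An atom {\it $K$-holds} if it is a present basic atom or a socket with $N_\sigma\leq K$.

\begin{theorem}
Every system has the following properties. In (a) and (b), the sets $U,E,I$ are fixed and the estimates are uniform in the labels.
\begin{itemize}
\item[(a)] $\Prob(A^{\leq}(C))\leq n^{o(1)}\mu(C)$.
\item[(b)] If $I$ is separated, then $|\Prob(A(C))-\nu(C)|\leq n^{-\delta+o(1)}\mu(C)$.
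\item[(c)] For every $s$ there is a $K$ such that, with probability $1-O(n^{-s})$, at each socket at most $K$ occurring copies share a new vertex, and at most $K$ copies are affected by any one switch.
\end{itemize}
\label{poisson}
\end{theorem}

We note two consequences. By (a), for a fixed pattern of $v$ vertices and of atoms with total weight $w$,
\begin{equation}
\Prob(\text{in some placement of the pattern all atoms $K$-hold})\leq n^{v-w+o(1)}.
\label{first}
\end{equation}
Next, on the event in (c), $N_\tau\leq N_\tau^W+K|W|$ for all $\tau$ and $W$. So all atoms of an occurring copy of a fixed extension $K'$-hold, for a constant $K'$. If the copy occurs only after a switch of $e$, this is still true before the switch for its atoms other than $e$.\\

{\it Proof.} We use induction on the number of derived symbols. If there are none, the theorem is obvious. Let $T$ be the last symbol. Call the other symbols and their atoms {\it lower}. Every atom of a copy is lower, and the theorem and both consequences are known for lower atoms.

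{\bf Step 1: property (c).} Assume the event in (c) for the lower symbols. Suppose that many copies at one socket occur and share a new vertex $z$, or are affected by a switch of $e$. Let $U_0$ consist of the roots together with $z$ or with the vertices of $e$. Only boundedly many copies lie in a bounded set. So, for any prescribed $m$, if there are enough copies, we can apply~(\ref{overlap}) or Lemma~\ref{chain} $m$ times. This gives $U_0\subset\ldots\subset U_m$, where each step adds a bounded defect with $K'$-holding atoms. These atoms are distinct and have total weight at least $|U_m|-|U_0|+m\delta$. For large $m$, this has probability $O(n^{-s})$ by~(\ref{first}).

{\bf Step 2: large labels.} Consider $m$ copies at a socket $\sigma$, with $v$ new vertices altogether. Adding them one at a time and using~(\ref{overlap}), we see that their atoms have total weight at least $v$. By (a) for lower atoms, they all occur with probability at most $n^{-v+o(1)}$. Hence $\mathsf{E}(N_\sigma)^m\leq n^{o(1)}$ for every fixed $m$. So there is $L=n^{o(1)}$, $L\geq\ln^2n$, such that $\Prob(N_\sigma>L)$ and $\Prob(\xi_\sigma>L)$ decrease faster than any power of $n$. Since $\mu(C)\geq n^{-O(1)}$, values above $L$ may be ignored.

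{\bf Step 3: improving a crude bound.} Fix $h$, and consider only configurations with at most $h$ sockets of $T$. For $t\geq0$, let $H(t)$ be the statement that all of them satisfy
$$\Prob(A^{\leq}(C))\leq n^{t+o(1)}\mu(C).$$
Dropping the sockets of $T$ shows that $H(hw(T))$ is true. Assume $H(t)$, and write $O^*(x)$ for a quantity of absolute value at most $n^{t-\delta+o(1)}x$. We will prove that
\begin{equation}
\Prob(A(C))=\nu(C)+O^*(\mu(C))\quad\text{if $I$ is separated}.
\label{goal}
\end{equation}
This implies $H(\max\{t-\delta,0\})$. Indeed, drop the sockets of weight $0$, which changes $\mu$ by a factor $n^{o(1)}$. The remaining ones are separated by (S2), and we may sum~(\ref{goal}) over the labels not exceeding $\min\{k_\sigma,L\}$. After finitely many repetitions we obtain $H(0)$, which is (a). Then~(\ref{goal}) is (b).

Call an outcome {\it exceptional for $C$} if $A^{\leq}(C)$ holds and there is
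\begin{itemize}
\item a defect over $U$ of bounded size with $K$-holding lower atoms, or
\item a $K$-holding lower atom in $U$ of positive weight which is not in $E\cup I$.
\end{itemize}
Here $K$ is any constant. Add the defect or the atom to $C$, with labels $K$, and apply $H(t)$. Enlarging $U$ can only decrease $N_\sigma^U$, so a union bound shows that exceptional outcomes have probability $O^*(\mu(C))$. Below we assume the event in (c), with $s$ so large that its complement is negligible.

First, {\it adding a bounded set $Y$ of vertices to $U$ changes $\Prob(A(C))$ by $O^*(\mu(C))$}. Indeed, the two events differ only if an occurring copy at a socket of $I$ avoids $U$ and meets $Y$. It gives a defect over $U\cup Y$, or an atom of positive weight in $U\cup Y$ which meets $Y$. So the outcome is exceptional for the larger configuration.

For an atom $e$ of $C$, let $C-e$ be obtained by removing it, and let $\nu(e)$ be its factor in $\nu(C)$. To get~(\ref{goal}), it is enough to prove for separated $I$ that
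\begin{equation}
\Prob(A(C))=\nu(e)\Prob(A(C-e))+O^*(\mu(C)).
\label{remove}
\end{equation}
We do so for all $C$, by induction on the position of the symbol of $e$ in the system.

{\bf Step 4: removing a basic atom.} Here $\Prob(A(C))$ equals $\pi_e$ times the probability that $A(C-e)$ holds after $e$ is made present. Suppose that making $e$ present changes the truth of $A(C-e)$. By (c) and Lemma~\ref{chain}, the original outcome is then exceptional for $C-e$ with all labels increased by a constant. Since $\Prob(\xi_\sigma\leq k+1)\leq(1+\lambda_\sigma)\Prob(\xi_\sigma\leq k)$, this has probability $O^*(\mu(C-e))$. This proves~(\ref{remove}).

{\bf Step 5: a recurrence for a socket.} Let $e=\sigma\in I$ and $\lambda=\lambda_\sigma$. Let $C_j$ be $C$ with $k_\sigma=j$, and put $x_j=\Prob(A(C_j))$, $\mu_j=\mu(C_j)$. Then
$$(j+1)x_{j+1}=\sum_Y\Prob\bigl(A(C_{j+1})\text{ holds and $Y$ occurs}\bigr),$$
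where the sum is over the copies $(X,Y,F)$ at $\sigma$ which avoid $U$. Let $C'$ be $C_j$ together with the vertices and the labeled atoms of $Y$. Its sockets are separated by (S2), because each socket of $F$ has a root outside $U$.

Both $A(C')$ and the event in the sum imply $A^{\leq}(C')$. They can differ only in two cases.
\begin{enumerate}
\item An occurring copy $Z$ at a socket of $F$ avoids $X\cup Y$ and meets $U$.
\item The copy $Y$ occurs, and another occurring copy $Z$ at a socket of $I$ avoids $U$ and meets $Y$.
\end{enumerate}
In both cases the outcome is exceptional for $C'$. This follows from~(\ref{overlap}) unless $Z\subseteq U\cup Y$, so assume this inclusion.

In the first case, the copy $Z$ has a root in $Y$, which lies in one of its atoms of positive weight. This atom meets both $Y$ and $Z$, so it is not in $C'$.

In the second case, $Z\subseteq Y$. Suppose that all its atoms of positive weight are in $C'$. Then they are in $F$, and their total weight is $|Z|$. By criticality, the two copies have the same new vertices and the same atoms of positive weight, and hence the same roots. Both occur, so the labels of these atoms agree. This is impossible, since $I$ is separated.

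So each term of the sum is $\Prob(A(C'))+O^*(\mu(C'))$. The symbols used in $F$ precede that of $\sigma$. We may therefore remove the atoms of $F$ by~(\ref{remove}), and then the vertices of $Y$ by Step~3. There are $(1+O(1/n))n^{|Y|}/\aut$ terms, and $\mu(C')=n^{-|Y|+o(1)}\mu_j$. Also $x_j\leq n^{t+o(1)}\mu_j$ by $H(t)$. Therefore
\begin{equation}
(j+1)x_{j+1}=\lambda x_j+O^*(\mu_j).
\label{recurrence}
\end{equation}

{\bf Step 6: solving the recurrence.} Put $\psi_j=\Prob(\xi_\sigma=j)$, $j_0=\lfloor\lambda\rfloor$ and $\theta=x_{j_0}/\psi_{j_0}\leq n^{o(1)}$. The numbers $\varepsilon_j=x_j-\theta\psi_j$ also satisfy~(\ref{recurrence}), and $\varepsilon_{j_0}=0$. For $j\geq j_0$ we get $|\varepsilon_{j+1}|\leq|\varepsilon_j|+O^*(\mu_j)$. For $j<j_0$ we have $\mu_j\leq\lambda\psi_j\mu(C-\sigma)$, and division by $\lambda\psi_j=(j+1)\psi_{j+1}$ gives
$$\varepsilon_j/\psi_j=\varepsilon_{j+1}/\psi_{j+1}+O^*(\mu(C-\sigma)).$$
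Hence $\varepsilon_j=O^*(\mu_j)$ for all $j\leq L$. Summing over $j$ and using Step~2, we find $\Prob(A(C-\sigma))=\theta+O^*(\mu(C-\sigma))$. Substituting this into $x_j=\theta\psi_j+\varepsilon_j$ proves~(\ref{remove}).~$\Box$

\subsection{Existence of copies}

\begin{lemma}
Let $T$ be a critical extension with $r$ roots over a system with positive weights. Assume that $T$ is not a symbol of this system.
\begin{itemize}
\item[1)] If $r=0$ and $\lambda_T\to c<\infty$, then some copy of $T$ occurs with probability $1-e^{-c}+o(1)$.
\item[2)] Let either $r=0$ and $\lambda_T\to\infty$, or $r\geq1$ and $(\lambda_T-r\ln n)/\ln\ln n\to+\infty$. Then, for every $K$, a.a.s.\ $N_\sigma>K$ for all sockets $\sigma$ of $T$.
\end{itemize}
\label{critical}
\end{lemma}

{\it Proof.} For 1), add $T$ to the system and apply Theorem~\ref{poisson}(b).

For 2), put $\lambda=\min\{\lambda_T,(r+1)\ln n\}$. Passing to subsequences, assume that $\lambda/\ln n$ converges. Take a new fully symmetric basic symbol of probability $\lambda/\lambda_T$, and so of weight $0$. Let $T^*$ be $T$ with one atom of this symbol placed on all its vertices. Adding both symbols gives a system, because a copy of $T^*$ is determined by its skeleton, which is a copy of $T$. The intensity of $T^*$ is $\lambda$. By Theorem~\ref{poisson}(b), a given socket of $T^*$ has at most $K$ occurring copies with probability $O(e^{-\lambda}\lambda^K)=o(n^{-r})$.~$\Box$\\

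A {\it rigid pair over} $S$ consists of a finite, possibly empty, set $D$ outside $S$ and a finite set $H$ of atoms in $S\cup D$, such that every nonempty $D'\subseteq D$ meets atoms of $H$ of total weight greater than $|D'|$. A copy $(X,Y,F)$ is {\it $K$-generic over} $U\supseteq X$ if it avoids $U$ and has the following property. For every rigid pair $(D,H)$ over $U\cup Y$ with $|D|\leq K$ and $K$-holding atoms, each atom of $H$ which has positive weight and meets $Y$ belongs to $F$. This condition becomes stronger when $K$, $U$ or the system grows.

\begin{lemma}
Let $T$ be a safe extension over a system, whose sockets are separated. For every $K$, a.a.s., for every set $U$ of at most $K$ vertices and every placement of the roots in $U$, some copy of $T$ with these roots occurs and is $K$-generic over $U$.
\label{generic}
\end{lemma}

{\it Proof.} Let $T$ have $r$ roots. Take a new basic symbol without symmetries, and let $T^*$ be $T$ with one atom of it placed on all the vertices. Choose its probability so that $\lambda_{T^*}=(r+1)\ln n$. The new atom has weight $f_T(Y)>0$, so $T^*$ is critical and satisfies (S1). This atom determines the copy, so adding both symbols gives a system. By Theorem~\ref{poisson}, a.a.s.\ every socket of $T^*$ has more than any prescribed number of occurring copies, and their atoms $K'$-hold.

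Suppose that, for some $U$ and some socket, none of them gives a $K$-generic copy of $T$. Start with $S=U$ and no atoms. Repeatedly add to $S$ an occurring copy $Y$ which does not lie in $S$, with its atoms. If $Y$ meets $S$, this adds a defect. If not, it adds equally many vertices and units of weight. In that case, add also a rigid pair $(D,H)$ which violates genericity. Either $D\not\subseteq S\cup Y$ and rigidity applies to $D\setminus(S\cup Y)$, or we gain an atom of positive weight and no further vertex.

So each round decreases the number of vertices minus the total weight by at least a positive constant. After boundedly many rounds this difference is negative. By~(\ref{first}), a.a.s.\ this does not happen.~$\Box$

\section{Logical preliminaries}
\label{logic}

Consider a system whose only basic symbol is the edge. We call its derived symbol $T$ {\it coding} if $T$ has $r\geq2$ roots, $\lambda_T=o(\ln n)$, and the set of all sockets of $T$ and of the symbols used in $T$ is separated. In this section we assume that a coding symbol $T$ exists when $n$ runs over some infinite set $\mathcal N$.

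\subsection{Coding of finite relations}

\begin{lemma}
There are formulas $\mathrm{Set}(z;\bar x)$ and $\mathrm{Rel}(s,s';\bar y)$ such that, for every $m$, the following sentence $\chi_m$ holds a.a.s.\ along $\mathcal N$. For suitable parameters, $\mathrm{Set}$ defines sets of all sizes $1,\ldots,m$, and $\mathrm{Rel}$ induces every binary relation on every set of at most $m$ vertices.
\label{coding}
\end{lemma}

{\it Proof.} Let $\bar u=(u_1,\ldots,u_r)$, and write $\sigma(y,s)=(T;y,s,u_3,\ldots,u_r)$. Let $V(z;\bar u)$ say that $z$ is a new vertex of an occurring copy at $(T;\bar u)$. Let $\Gamma(s,s';\bar u)$ say that, for some occurring copy $Y$ at $(T;\bar u)$ and some $y\in Y$, both $\sigma(y,s)$ and $\sigma(y,s')$ have an occurring copy which avoids $\bar u\cup Y$.

Take a bounded set $S$ and subsets $S_1,\ldots,S_\ell\subseteq S$, $\ell\geq1$. Define an extension $P$ with the root set $S$. Its new vertices are $\bar u$ and the vertices of $\ell$ disjoint copies $Y_1,\ldots,Y_\ell$ at $(T;\bar u)$. Its atoms are
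\begin{itemize}
\item the labeled atoms of these copies;
\item the socket $(T;\bar u)$ with label $0$;
\item the sockets $\sigma(y,s)$ for $y\in Y_i$, $s\in S$, with label $1$ if $s\in S_i$ and $0$ otherwise.
\end{itemize}
The sockets of $T$ have weight $0$. So $f_P(Z)$ is the sum of $|Z\cap\bar u|$ and of nonnegative contributions of the sets $Z\cap Y_i$. If $Z\cap\bar u=\varnothing$, then each nonempty $Z\cap Y_i$ contributes a positive amount, by criticality and (S1). Thus $P$ is safe. Take an occurring copy of $P$ which is $K$-generic over $S$, for a large $K$ (Lemma~\ref{generic}). Let $W$ be the set of all its vertices.

Let $Z$ be an occurring copy of a symbol which has its roots in $W$ and meets $W$. Then $Z\setminus W$ and the atoms of this copy form a rigid pair over $W$. So each of its atoms which has positive weight and meets $W\setminus S$ is an atom of some $Y_i$. We use this twice.

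First, consider a socket in $W$ with a root $y\in Y_i$. An occurring copy at it which meets $W$ has an atom of positive weight through $y$. This atom lies in $\bar u\cup Y_i$, so the copy meets $\bar u\cup Y_i$. Hence $N^{\bar u\cup Y_i}=N^W$ for this socket. It follows that $Y_i$ occurs, and that $N_{\sigma(y,s)}^{\bar u\cup Y_i}>0$ exactly when $s\in S_i$.

Second, let $Z$ occur at $(T;\bar u)$. It meets $W$, since the label is $0$. An atom of positive weight through $u_1$ shows that $Z'=Z\cap Y_i\neq\varnothing$ for some $i$. The atoms of $Z$ of positive weight which meet $Z'$ are atoms of $Y_i$ inside $\bar u\cup Z'$. So their total weight is at most $|Z'|$. By criticality $Z'=Z$, and hence $Z=Y_i$ as sets.

Thus $V$ defines $Y_1\cup\ldots\cup Y_\ell$, a bounded set of at least $\ell$ vertices disjoint from $S$. For $s,s'\in S$, the formula $\Gamma$ holds exactly when some $S_i$ contains both. So $\Gamma$ induces any graph on any bounded set.

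Given a binary relation on $S$, define by $V$ a set disjoint from $S$ which has a separate vertex $z_{ss'}$ for each related pair $(s,s')$. Use one graph with the edges $sz_{ss'}$ and another with the edges $s'z_{ss'}$. The relation is then induced by
$$\mathrm{Rel}(s,s')=\exists z\,[V(z;\bar u)\wedge\Gamma(s,z;\bar u')\wedge\Gamma(s',z;\bar u'')].$$
Finally, let $\mathrm{Set}(z)=V(z)\wedge\mathrm{Rel}(z,z)$, with independent parameters.~$\Box$

\subsection{Non-convergence}

\begin{lemma}
If $p$ is computable, then the probability of some sentence has no limit. If the zero-one law holds, then the almost sure theory is undecidable.
\label{nonconvergence}
\end{lemma}

{\it Proof.} The first $t$ steps of a fixed Turing machine can be described on a $t$-element set by a linear order and finitely many binary relations between times and cells. The correctness of a description is a first order property. We say that a set defined by $\mathrm{Set}$ {\it carries a run} if instances of $\mathrm{Rel}$ induce a correct description on it. If the zero-one law holds, then by Lemma~\ref{coding} a machine halts exactly when a.a.s.\ some set carries its halting run. This proves the second claim.

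Let $p$ be computable. Consider a machine which works in stages $i=1,2,\ldots$, and let $t_i$ be the time when stage $i$ ends. At stage $i$, it takes a number $m\geq2t_{i-1}$; a machine can keep track of such a bound. It then searches for $n_i>n_{i-1}$ with $\Prob(G(n_i,p(n_i))\models\chi_m)>2/3$. Such an $n_i$ exists by Lemma~\ref{coding}, and is found by approximating these probabilities in parallel. The machine then waits for $n_i$ steps, so that $t_i>n_i$. It ends the stage with a signal which shows the parity of $i$.

Let $\phi$ say that there is a set $S$ with two properties:
\begin{itemize}
\item $S$ carries a run which ends with an even signal;
\item no instance of $\mathrm{Rel}$ induces a non-surjective injection from $S$ to a set which carries a run ending with a signal.
\end{itemize}
Consider a graph on $n_i$ vertices, $i\geq2$, which satisfies $\chi_m$. The sets which carry runs ending with a signal have exactly the sizes $t_1,\ldots,t_{i-1}$. All injections between them are induced by $\mathrm{Rel}$. So $\phi$ holds exactly when $i-1$ is even. Its probability at $n_i$ is therefore alternately above $2/3$ and below $1/3$.~$\Box$

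\section{The criterion for the zero-one law}
\label{criterion}

We can now answer the first question.

\begin{theorem}
Let $0<\alpha<1$ and $p=n^{-\alpha+o(1)}$.
\begin{itemize}
\item[1)] If $p$ is regular, then $G(n,p)$ obeys the zero-one law.
\item[2)] Let $G(n,p)$ obey the zero-one law. If $p$ is computable, or if its almost sure theory is decidable, then $p$ is regular.
\end{itemize}
\label{main}
\end{theorem}

Some effectiveness assumption is needed in 2); compare~\cite{LS}. Indeed, let $\alpha$ be rational. Choose irrational $\alpha_i\downarrow\alpha$ along which the almost sure truth value of every sentence stabilizes. Put $p=n^{-\alpha_{i(n)}}$, where $i(n)$ grows slowly enough. Then the law holds, but (R1) fails at level $0$.

\subsection{Sufficiency}

Let $p$ be regular, and let $\Sigma=\bigcup_j\Sigma_j$. Every finite subset of $\Sigma$ is contained in a system with positive weights. The almost sure theory is consistent and closed under deduction. So it is enough to show that any two $\aleph_1$-saturated models $M,M'$ of it are elementarily equivalent.

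Occurrence is first order expressible, so it makes sense in these models. An atom over $\Sigma$ {\it holds} if it $K$-holds for some $K$. Both models have the following properties.
\begin{itemize}
\item[(M1)] The atoms of an occurring copy hold.
\item[(M2)] The holding atoms in a finite set $U$ have total weight at most $|U|$.
\item[(M3)] Let $T\notin\Sigma$ be a critical extension over $\Sigma$. If it has roots, then infinitely many copies occur at each placement of them. If it has none, then either no copy occurs in either model, or infinitely many occur in both.
\item[(M4)] The conclusions of Lemma~\ref{generic} are true.
\end{itemize}
Here (M1) and (M2) are the two consequences of Theorem~\ref{poisson}. For (M3), let $T_0$ be $T$ with all labels replaced by $0$, and let $k$ be the sum of the labels of $T$. Then $\lambda_T=\Theta(\lambda_{T_0}\ln^kn)$. If there are no roots, apply (R2) and Lemma~\ref{critical}. If there are roots, then either $k=0$ and $T$ is abundant, or $\lambda_T=\Omega(\ln^2n)$ by (R1). Again Lemma~\ref{critical} applies.

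\subsubsection{Closed sets}

A {\it structure} is a set of vertices with a set of atoms. Subsets of $M$ and $M'$ are structures with all their holding atoms. A subset $S$ of a structure is {\it strong} if there are no finite set $D$ outside $S$ and finite set $H$ of atoms in $S\cup D$, all meeting $D$, with $w(H)>|D|$. A violating pair $(D,H)$ with a minimal $D$ is rigid. Since all weights are positive, criticality gives the following observation.
\begin{itemize}
\item[(O)] Let $S$ be strong. Let $Z$ be a copy of a critical extension with its roots in $S$ and its atoms in the structure. Then $Z$ lies in $S$ or avoids $S$. In the latter case, $S\cup Z$ is strong, and its only atoms meeting $Z$ are those of the copy.
\end{itemize}
A subset of a model is {\it closed} if it is strong and contains all occurring copies at its holding sockets. The empty set is closed by (M2).

A rigid pair over a finite set $U$ has only finitely many placements over $U$ with holding atoms. Otherwise we could keep adding placements which do not lie in the union of the previous ones, and contradict (M2). So violations of closedness lie in finite definable sets, and every elementary substructure is closed. In particular, every countable set is contained in a countable closed one.

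We will show that {\it an isomorphism between countable closed sets $A\subset M$ and $A'\subset M'$ extends to an isomorphism from any countable closed $B\supseteq A$ onto a closed subset of $M'$}. By symmetry, such isomorphisms then form a back-and-forth system, which proves 1).

\subsubsection{Embedding of a finite piece}

A {\it piece} $P$ is a structure which consists of $A$ and of finitely many further vertices and holding atoms of $B$. We require that, with each of its sockets, it contains all copies occurring at this socket in $M$, together with their atoms. Every finite part of $B$ is contained in a piece. Indeed, a holding socket has finitely many occurring copies, and their atoms hold and belong to lower levels.

\begin{lemma}
The given isomorphism $A\to A'$ extends to an isomorphism from $P$ onto a closed subset of $M'$.
\label{piece}
\end{lemma}

{\it Proof.} Call a set $Q$ with $A\subseteq Q\subseteq P$ {\it good} if it is strong in $P$ and contains all occurring copies at the sockets of $P$ inside $Q$. The set $A$ is good. Suppose that $Q\neq P$ is good, and that $g$ maps $Q$, with the atoms of $P$ inside it, isomorphically onto a closed subset of $M'$. It is enough to extend $g$ to a larger good set. For $Y\subseteq P\setminus Q$, let $f(Y)$ be $|Y|$ minus the weight of the atoms of $P$ which lie in $Q\cup Y$ and meet $Y$. Then $f(Y)\geq0$.

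{\bf Case 1:} $f(Y)=0$ for some nonempty $Y$. Take a minimal such $Y$. Let $F$ be the set of atoms counted in $f(Y)$, and let $X$ be the set of their vertices in $Q$. Label each socket $\tau\in F$ by the value of $N_\tau^{X\cup Y}$ in $M$. We get a critical extension $T=(X,Y,F)$ which occurs in $M$.

Infinitely many copies of $T$ occur over $g(X)$ in $M'$. If $T\notin\Sigma$, this is (M3). If $T\in\Sigma$, then the socket $(T;X)$ is not in $P$, because $Q$ is good. So its image does not hold, as required. By saturation, one of these copies, $Y'$, does not lie in the countable set $g(Q)$. By (O), $g$ extends to an isomorphism between the strong sets $Q\cup Y$ and $g(Q)\cup Y'$.

Call a copy a {\it witness} if it occurs at a socket of $F$ and avoids $X\cup Y$. A witness $Z$ has an atom which meets both $Y$ and $Z$. This atom is not in $F$, so $Z\not\subseteq Q\cup Y$. By (O), $Z$ avoids $Q\cup Y$. If two witnesses meet, then by (O) each lies in the other and they have the same atoms, so they coincide.

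Add all witnesses to $Q\cup Y$. By (O), the resulting set is strong, and its only additional atoms are those of the witnesses. This set is good. Indeed, symbols of $\Sigma$ are plain, so an occurring copy at a socket of $F$ or of a witness meets this set. By (O), it lies in this set.

The same argument applies to $Y'$ in $M'$ and gives a closed set. The numbers of witnesses at corresponding sockets are the labels, so they agree. Matching the witnesses gives the required extension of $g$.

{\bf Case 2:} $f(Y)>0$ for every nonempty $Y$. Then $P\setminus Q$, with the atoms of $P$ which meet it, is a plain safe extension of a finite set $X\subseteq Q$. By (M4) and saturation, it has an occurring copy $Y'$ over $g(X)$ which is $K$-generic for every $K$, every finite system, and over every finite subset of $g(Q)$ containing $g(X)$.

Genericity with $D=\varnothing$ shows that $g(Q)\cup Y'$ has no additional holding atoms, so it is isomorphic to $P$. This set is strong. Indeed, by genericity no atom of a minimal violating pair meets $Y'$, so this pair would show that $g(Q)$ is not strong. Finally, the labels are zero, so all occurring copies at the new sockets meet $g(X)\cup Y'$. By (O) they lie in $g(Q)\cup Y'$. Thus this set is closed.~$\Box$\\

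An isomorphism $g$ from Lemma~\ref{piece} maps the occurring copies at each socket $\sigma$ of $P$ onto those at $g(\sigma)$. This follows by induction on the level of $\sigma$. A copy which occurs on either side lies, with its atoms, in $P$ or in $g(P)$ respectively. Whether such a copy occurs is determined by the occurring copies at its own sockets, which have lower levels.

\subsubsection{Passing to the limit}

Take pieces $P_1\subseteq P_2\subseteq\ldots$ which exhaust the vertices and the holding atoms of $B$. Let $g_i$ be their embeddings given by Lemma~\ref{piece}. By saturation, there is a map $g:B\to M'$ which extends $A\to A'$ and has the following property: if a formula holds on $g_i(\bar b)$ for all large $i$, then it holds on $g(\bar b)$.

The map $g$ is injective and preserves edges and non-edges. If a socket in $B$ does not hold, then its images under $g_i$ do not $K$-hold for any $K$. So the same is true for $g$. If a socket holds, then for large $i$ the occurring copies at its image are exactly the images of a fixed finite list. This is a first order property, so it passes to $g$. Hence $g$ is an isomorphism, and $g(B)$ contains all occurring copies at its holding sockets.

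Suppose that $g(B)$ is not strong. Then there are a finite $U\subseteq B$ and a rigid pair $(D,H)$ over $g(U)$ with $K$-holding atoms, where $D$ is nonempty and disjoint from $g(B)$. The placements of this pair over $U$ in $B$ with holding atoms lie in a finite set $U^+\subseteq B$. For large $i$, every placement over $g_i(U)$ with $K$-holding atoms lies in the strong set $g_i(P_i)$, by rigidity. So it lies in $g_i(U^+)$. This property also passes to $g$, a contradiction. Thus $g(B)$ is closed, and 1) is proved.

\subsection{Necessity}

Assume the hypotheses of 2). We may suppose that $\alpha=a/b$ is an irreducible fraction. Put $q=n^ap^b$. A critical extension over $\Sigma_0$ has intensity $\Theta(q^m)$ for some integer $m\geq1$.

We need one such extension $T_0$ with $m=1$ and at least two roots. Let $\vartheta=(b-a)/a$, and take a path $y_1\ldots y_a$ of new vertices. Join $y_i$ to $\lfloor i\vartheta\rfloor-\lfloor(i-1)\vartheta\rfloor$ roots, and $y_1$ to one more root, all these roots being distinct. There are $b$ edges and $b-a+1\geq2$ roots. A subpath on $\ell<a$ vertices is joined to fewer than $\ell\vartheta+1$ roots; for an initial subpath, use that $\ell\vartheta$ is not an integer. So $f_{T_0}$ is positive on proper subpaths, and $T_0$ is critical.

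Suppose that the levels below $j$ are regular, so that $\Sigma_j$ is defined. We prove that level $j$ is regular.

\subsubsection{Extensions without roots}

By Lemma~\ref{critical}, applied along subsequences, the zero-one law implies that
\begin{equation}
\lambda_T\to0\ \text{ or }\ \lambda_T\to\infty\quad\text{for every critical $T$ over $\Sigma_j$ without roots.}
\label{rootless}
\end{equation}
If a plain $T$ of this kind has a socket, give it the label $k$. This multiplies the intensity by $\Theta(\ln^kn)$, and (R2) follows. If $T$ has no sockets, then (R2) follows from $q\to\infty$. The next part, applied to $T_0$, shows that this holds.

\subsubsection{Small intensities}

Let $T$ be a plain critical extension over $\Sigma_j$ with $r\geq1$ roots. Symbols of $\Sigma_j$ already satisfy (R1), so let $T\notin\Sigma_j$. We claim that $\liminf\lambda_T/\ln n>0$.

Otherwise, pass to a subsequence on which $\lambda_T=o(\ln n)$ and $\lambda_T$ has a limit in $[0,\infty]$. Form a system from $T$ and the symbols from which it is built. If $r\geq2$, then $T$ is coding, which contradicts Lemma~\ref{nonconvergence}. So let $r=1$.

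Suppose that the limit is positive and finite. Take three copies of $T$ with disjoint sets $Y_i$ of new vertices, $i\in\mathbb Z_3$, where the root $x_i$ of the $i$-th copy belongs to $Y_{i-1}$. Their union is an extension without roots, of intensity $\Theta(\lambda_T^3)$. The contribution of the $i$-th copy to $f(Z)$ is nonnegative. It is zero only if $Z\cap Y_i=\varnothing$ or $Z\supseteq Y_i\cup\{x_i\}$. So the union is critical, which contradicts~(\ref{rootless}).

Suppose that the limit is $0$ or $\infty$. Then $\lambda_Te^{-\lambda_T}\to0$. Moreover, $q=O(\ln n)$ on our subsequence, because the first derived symbol of our system is an extension over $\Sigma_0$. Let $T'$ be $T_0$ with a socket of $T$, labeled $1$, at each new vertex. These sockets have weight $0$, so $T'$ is critical, and
$$\lambda_{T'}=\Theta\bigl(q(\lambda_Te^{-\lambda_T})^a\bigr)=o(\ln n).$$
A copy of $T'$ is determined by its skeleton, and it has more roots than a copy of $T$. So adding $T'$ gives a system in which $T'$ is coding. This again contradicts Lemma~\ref{nonconvergence}.

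\subsubsection{Convergence of weights}

Let the same $T$ be not abundant. It remains to show that $\lambda_T/\ln n$ has a limit not exceeding $r$.

For some integer $k\geq0$, there is a subsequence on which $\lambda_T\leq r\ln n+k\ln\ln n$ and $\lambda_T/\ln n\to c\in(0,r]$. On it, treat $T$ as a symbol of weight $c$. Consider the extension without roots which consists of one socket of $T$ with label $k+1$. It is safe if $c<r$. If $c=r$, it is critical and its intensity tends to infinity. By Lemmas~\ref{critical} and~\ref{generic}, it a.a.s.\ occurs along the subsequence. By the zero-one law, it a.a.s.\ occurs along all $n$. Now Lemma~\ref{critical} gives $\limsup\lambda_T/\ln n\leq r$.

Suppose that $\lambda_T/\ln n$ has limit points $c_1<c_2$. Choose a rational $c\in(c_1,c_2)$, and put $\kappa_i=1-c/r+i(1-\alpha)$. Let $\ell\geq0$ be the least integer with $\kappa_\ell\geq\alpha$. For every rational $\rho\geq1$, there is a graph whose ratio of edges to vertices is $\rho$ and none of whose subgraphs has a larger ratio~\cite{RV}. Take $r$ disjoint copies of such a graph for $\rho=\kappa_\ell/\alpha$. Attach to each vertex its own path $v_0\ldots v_\ell$, where $v_\ell$ is this vertex. Split the ends $v_0$ into $r$-tuples, and put a socket of $T$ on each tuple. This is a plain extension $P$ without roots.

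Give the sockets weight $c$ for a moment. Let each socket pass $c/r$ to each of its vertices. Let each edge $v_iv_{i+1}$ pass $\kappa_i$ to $v_i$ and $\alpha-\kappa_i>0$ to $v_{i+1}$. Then $v_i$ receives $1$ for $i<\ell$, and $v_\ell$ receives $1-\alpha\rho$. By the choice of the graph, $f_P(Z)\geq0$ for all $Z$, with equality for the whole vertex set. If $Z\neq\varnothing$ contains no socket, then the inequality is strict. Indeed, the first vertex of $Z$ on a path receives a positive amount from an atom which is not inside $Z$.

So $P$ is safe when sockets have weight $c_1$, and $f_P$ is negative on the whole set when they have weight $c_2$. By Lemma~\ref{generic} and Theorem~\ref{poisson}(a), a copy of $P$ a.a.s.\ occurs along one subsequence, and a.a.s.\ none occurs along another. This contradiction proves (R1) and completes the proof of Theorem~\ref{main}.~$\Box$

\section{Infinitely many levels}
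\label{levels}

Here we answer the second and the third questions. Fix an integer $d\geq2$, and let $p_*=p_*(n)\in(0,1)$ be the solution of
$$p_*=\exp(-np_*^d).$$
Put $\lambda_*=np_*^d$. Then $d\lambda_*+\ln\lambda_*=\ln n$. So $\lambda_*\sim\frac1d\ln n$ and $p_*=n^{-1/d+o(1)}$.

\subsection{No logarithmic precision is enough}

\begin{theorem}
The random graph $G(n,p_*)$ obeys the zero-one law. Let $\beta>0$ be rational and not an integer, and let $p=p_*(1+\ln^{-\beta}n)$ for large $n$. If $\lceil\beta\rceil$ is even, then $G(n,p)$ obeys the zero-one law. If $\lceil\beta\rceil$ is odd, then the probability of some first order sentence has no limit.
\label{parity}
\end{theorem}

{\it Proof.} Write $\pi_R=p_*e^{\eta_R}$ for every symbol $R$. Suppose that all symbols of $\Sigma_j$ have weight $1/d$. Then a plain critical extension $T$ with $v$ new vertices has $dv$ atoms, and
$$\lambda_T=\frac{\lambda_*^v}{\aut(T)}\exp\Bigl(\sum_{e\in F}\eta_e\Bigr).$$
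Suppose also that $\eta_R\to0$ for each $R\in\Sigma_j$. Then level $j$ is regular. Indeed, all intensities tend to infinity, extensions with roots and $v\geq2$ are abundant, and those with $v=1$ have $\lambda_T\sim\frac1d\ln n$. The latter become symbols of weight $1/d$, with
\begin{equation}
\eta_T=\lambda_*-\lambda_T=-\lambda_*\Bigl(\exp\Bigl(\sum_{e\in F}\eta_e\Bigr)-1\Bigr).
\label{amplify}
\end{equation}
For $p=p_*$, all $\eta_R$ vanish by induction. So $p_*$ is regular.

Now let $p=p_*(1+\ln^{-\beta}n)$ and $m=\lceil\beta\rceil$. Put $\Sigma_{-1}=\varnothing$. A symbol of $\Sigma_{j+1}\setminus\Sigma_j$ uses at least one symbol of $\Sigma_j\setminus\Sigma_{j-1}$. So~(\ref{amplify}) shows by induction that the levels below $m$ are regular, and that for $j\leq m$ and $R\in\Sigma_j\setminus\Sigma_{j-1}$,
$$\eta_R\sim(-1)^jc_R\ln^{j-\beta}n,\qquad c_R>0.$$

Let $m$ be even. A plain critical extension over $\Sigma_m$ which uses a symbol outside $\Sigma_{m-1}$ has an intensity greater than any power of $\ln n$. So level $m$ is regular and $\Sigma_{m+1}=\Sigma_m$. Hence $p$ is regular, and Theorem~\ref{main} applies.

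Let $m$ be odd. Let $R_0$ be the edge. Let $R_{j+1}$ have one new vertex, which lies in one atom of $R_j$ and in $d-1$ further edges, all roots being distinct. Each $R_j$ has arity at least $2$, and $R_j\in\Sigma_j\setminus\Sigma_{j-1}$ for $j\leq m$. Since $\eta_{R_m}/\ln\ln n\to-\infty$, the intensity of $R_{m+1}$ tends to $0$. So $R_{m+1}$ is coding. As $p$ is computable, Lemma~\ref{nonconvergence} applies.~$\Box$

\subsection{No number of alternations is enough}

As in~\cite{MZ}, we apply negations to atomic formulas only, and count quantifier alternations along sequences of nested quantifiers.

\begin{theorem}
For every $k$, there is a computable $p=n^{-1/d+o(1)}$ such that $G(n,p)$ obeys the zero-one law for all sentences with at most $k$ quantifier alternations, while the probability of some first order sentence has no limit.
\label{alternations}
\end{theorem}

{\it Proof.} We use a theorem of Boppana~\cite{Bop}. For a Boolean circuit of size $s$ and constant depth $h$, and a uniformly random input, the expected number of input bits whose change alters the output is $O(\ln^{h-1}s)$.

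Let $\phi$ have at most $k$ alternations. It has a prenex form with at most $k+2$ quantifier blocks. So it is computed from the edges by a circuit of polynomial size and depth at most $k+4$. Put $\Phi(x)=\Prob(G(n,x)\models\phi)$. By the Margulis--Russo formula, $x|\Phi'(x)|$ is at most the expected number of present edges whose removal changes the truth of $\phi$.

For $x\in[p_*,2p_*]$, choose $\ell$ with $x\leq2^{-\ell}<2x$. Generate each edge as the conjunction of $\ell$ fair bits and of a coin with success probability $2^\ell x$. For fixed coins, $\phi$ is computed from the fair bits by a circuit of polynomial size and depth at most $k+5$. Each edge counted above has a bit whose change alters the output. Hence $x|\Phi'(x)|=O(\ln^{k+4}n)$.

Take $p$ from Theorem~\ref{parity}, with $\beta>k+4$ and $\lceil\beta\rceil$ odd. Then $\Phi(p)-\Phi(p_*)\to0$, and $\Phi(p_*)$ tends to $0$ or $1$. So the law holds for $\phi$. By Theorem~\ref{parity}, the probability of some other sentence has no limit.~$\Box$

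\end{document}
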